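# Cassels' inequality holds coefficient by coefficient: a proof of Dubickas' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every elementary symmetric function of the squared mutual distances of $n$ points in the closed unit disc is maximized by the regular $n$-gon, and we determine all maximizers. Dubickas conjectured this and proved it in degrees at most four. The result is a coefficientwise strengthening of the Cassels–Alexander inequality recently proved by Ounaïes.

## 1. Introduction

Let $R>1$ and $|z_1|,\dots,|z_n|\le R$. Extending an inequality of Schur [8], Cassels [2] proved
$$\prod_{i\ne k}|1-\overline{z_i}z_k|\le\Big(\frac{R^{2n}-1}{R^2-1}\Big)^n \tag{1}$$
under a restriction on $R$. Alexander [1] weakened the restriction and conjectured that none is needed. Ounaïes [6] proved this conjecture.

Put $N=\binom n2$. Let $\sigma_m(z)$ be the $m$-th elementary symmetric function of the $N$ numbers $|z_i-z_k|^2$, $i<k$, and let $\sigma_m^*$ be its value at the $n$-th roots of unity. The maximum principle reduces (1) to the case $z_i=R\omega_i$ with $|\omega_i|=1$. In that case
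$$\Big(\frac{R^{2n}-1}{R^2-1}\Big)^n-\prod_{i\ne k}|1-\overline{z_i}z_k|=R^{2N}\sum_{m=1}^N\big(\sigma_m^*-\sigma_m(\omega)\big)(R-R^{-1})^{2(N-m)}. \tag{2}$$

Ounaïes' theorem says that this sum is nonnegative. Dubickas [5] conjectured that every term is nonnegative, and proved it for $m\le4$. The case $m=N$ is Schur's inequality. To my knowledge these are the best previous results on Dubickas' conjecture. We prove it in full.

**Theorem.** Let $n\ge2$, $1\le m\le N$ and $|z_1|,\dots,|z_n|\le1$. Then
$$\sigma_m(z)\le\sigma_m^*=[a^m]\,\frac{(1+a)(1-a^n)^n}{(1-a)^{n^2-2m+1}} .$$
Equality holds if and only if all $|z_i|=1$ and $\sum_i z_i^k=0$ for $1\le k\le\min(m,\lfloor n/2\rfloor)$. For $m\ge\lfloor n/2\rfloor$, this means that the points form a regular $n$-gon inscribed in the unit circle.

Here $[a^m]$ extracts a Taylor coefficient. By the theorem, any selection of terms in (2) is a valid remainder term in (1) for points on the circle $|z|=R$.

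Apart from classical facts, we use one external result.

**Universal optimality of the polygon** (Cohn–Kumar [3, Theorem 1.2 and Table 1]). If $(-1)^kh^{(k)}\ge0$ on $(0,4]$ for all $k\ge0$, then the regular $n$-gon minimizes $\sum_{i<k}h(|\omega_i-\omega_k|^2)$ among sets of $n$ points on the unit circle.

Such $h$ are called completely monotonic. If $h$ is continuous at $0$, coincident points may be allowed. The choice $h(d)=\log\frac{t+4}{t+d}$, with $t=(R-R^{-1})^2$, gives another proof of (1). The result does not apply directly to $\sigma_m$ for $1<m<N$, since $\sigma_m$ is not a sum over pairs.

Section 2 establishes a partial fraction identity. Section 3 treats $m\ge N-n+3$. Sections 4 and 5 treat $m\le N-n+2$, and Section 6 completes the proof.

## 2. A partial fraction identity

Until Section 6, the points $\omega_1,\dots,\omega_n$ lie on the unit circle. A star always refers to the regular $n$-gon. We write $A\succeq0$ if all Taylor coefficients of $A$ at $0$ are nonnegative.

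For a pair $e=\{i,k\}$ write $d_e=|\omega_i-\omega_k|^2=2-2\cos\theta_e$. Put
$$F(t)=\prod_e(t+d_e),\qquad \delta_l=4\sin^2\frac{\pi l}n,\qquad W(t)=\prod_{l=1}^{n-1}(t+\delta_l),\qquad \Psi=\frac{F'}F-\frac{F_*'}{F_*}.$$
Thus $F_*=W^{n/2}$. Also put $\gamma_k=|\sum_i\omega_i^k|^2$ and
$$\Pi(a)=\prod_{i,k}(1-a\overline{\omega_i}\omega_k)=\exp\Big(-\sum_{k\ge1}\frac{\gamma_ka^k}k\Big),\qquad \Gamma(a)=\sum_{k\ge1}\gamma_ka^k,\qquad\Delta=\Gamma-\Gamma_*.$$
Then $\Pi_*=(1-a^n)^n$ and $\Gamma_*=n^2a^n/(1-a^n)$.

We link the variables by $t=t(a)=(1-a)^2/a$, a decreasing bijection from $(0,1)$ to $(0,\infty)$. Since $t+d_e=(1-2a\cos\theta_e+a^2)/a$, we have
$$t^{-N}F(t)=\frac{\Pi(a)}{(1-a)^{n^2}},\qquad W(t)=\frac{(1-a^n)^2}{a^{n-1}(1-a)^2},\qquad t\Psi(t)=\frac{1-a}{1+a}\,\Delta(a). \tag{3}$$
Now $\sigma_m$ is the coefficient of $t^{-m}$ in $t^{-N}F(t)$. Changing variables in the corresponding residue gives
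$$\sigma_m=[a^m]\,\frac{(1+a)\,\Pi(a)}{(1-a)^{n^2-2m+1}}. \tag{4}$$

Set $w_e=W(-d_e)=\sin^2(n\theta_e/2)/\sin^2(\theta_e/2)\ge0$, with value $n^2$ when $d_e=0$. All $w_e$ vanish only for the regular $n$-gon. For $J\ge2$ define
$$S_J(t)=\frac1t\Big(\frac{a^{-J}-a^J}{a^{-1}-a}-J\Big)=\frac1t\sum_{\substack{p=J-1,\,J-3,\dots\\ p>0}}(a^p+a^{-p}-2).$$
Each $a^p+a^{-p}-2$ is a monic polynomial in $t$ that vanishes at $0$ and has all its zeros in $[-4,0]$. Hence $S_J$ is a polynomial and $S_J\succeq0$.

The next identity is an explicit form, on the circle, of the Hermite interpolation method of [3].

**Lemma 1.** We have
$$W(t)\Psi(t)=\sum_{r=1}^{n-2}\gamma_rS_{n-r}(t)+\sum_e\frac{w_e}{t+d_e}. \tag{5}$$

*Proof.* Since $W\Psi=\sum_eW/(t+d_e)-\frac n2W'$, the two sides differ by a polynomial. As $t\to\infty$, that is $a\to0$, formula (3) and the definition of $S_J$ show that both sides equal
$$\sum_{r=1}^{n-2}\frac{\gamma_ra^{2-n+r}}{(1-a)^2(1-a^2)}+O(a).$$
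So that polynomial is zero. ∎

It follows that $tW(t)\Psi(t)$ is nonnegative and nondecreasing for $t>0$. Dropping the last sum in (5) gives, for $0<a<1$,
$$\Delta(a)\ge\sum_{r=1}^{n-2}\gamma_ra^r\big(1-\chi_{n-r}(a)\big),\qquad \chi_J(a):=a^{2J}+Ja^{J-1}(1-a^2). \tag{6}$$
The function $\chi_J$ increases from $0$ to $1$ on $[0,1]$. Indeed, $\chi_J'=Ja^{J-2}\big(2a^{J+1}+J-1-(J+1)a^2\big)\ge0$ by the AM–GM inequality.

The inequality $\Delta(a)\ge0$ is the additive inequality on the circle used in [6]. We need a coefficientwise version.

**Lemma 2.** Let $E=\log(\Pi_*/\Pi)$. Then $\Delta/(1-a)^4\succeq0$ and $E/(1-a)^4\succeq0$.

*Proof.* By (3) and (5),
$$\frac{\Delta(a)}{(1-a)^4}=\frac{1+a}{(1-a)(1-a^n)^2}\Big(\sum_r\gamma_ra^{n-2}S_{n-r}(t(a))+\sum_e\frac{w_ea^{n-1}}{1-2a\cos\theta_e+a^2}\Big).$$
The first claim follows from the identities
$$\frac{a^p+a^{-p}-2}t=a^{1-p}(1+a+\dots+a^{p-1})^2,$$
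$$\frac{1+a}{(1-a)(1-2a\cos\theta+a^2)}=\sum_{k\ge0}\frac{\sin^2((k+1)\theta/2)}{\sin^2(\theta/2)}\,a^k.$$
For the second claim, use $E(a)=\int_0^1\Delta(\lambda a)\,d\lambda/\lambda$ and $(1-\lambda a)/(1-a)\succeq0$ for $0\le\lambda\le1$. ∎

## 3. The highest degrees

For $k\ge1$ let $\psi_k(x)=1$ if $0\le x\le1$, and $\psi_k(x)=1-(1-1/x)^k$ if $x\ge1$. This function is nonincreasing in $x$ and nondecreasing in $k$.

**Lemma 3.** Let $A(t)=\prod_i(1+t/x_i)^{c_i}$ be a finite product with $x_i>0$ and $c_i$ real, where $c_i=1$ whenever $x_i<1$. Let $Q\ge0$ be an integer, and suppose that
$$M_k:=\sum_ic_i\psi_k(x_i)>Q-1\qquad(1\le k\le Q).$$
Then $[t^q]A>0$ for $0\le q\le Q$.

*Proof.* Suppose first that all $x_i\ge1$. The substitution $t=w/(1-w)$ gives
$$[t^q]A=[w^q](1-w)^{q-1}A\Big(\frac w{1-w}\Big)=[w^q]\exp\sum_{k\ge1}(M_k-q+1)\frac{w^k}k>0.$$

In general, let $\tilde A$ be obtained from $A$ by replacing each $x_i<1$ by $1$. For those $i$, write $1+t/x_i=(1+t)+(1/x_i-1)t$ and expand. Then $A$ is $\tilde A$ plus a nonnegative combination of terms $t^s\tilde A/(1+t)^s$ with $s\ge1$. The first case applies to $\tilde A$. For $s\le Q$ it also applies to $\tilde A/(1+t)^s$, with $Q-s$ in place of $Q$. Terms with $s>Q$ do not contribute. ∎

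**Proposition 4.** If $0\le q\le\max(n-3,0)$, then $\sigma_{N-q}\le\sigma^*_{N-q}$, with equality only for the regular $n$-gon.

*Proof.* By (5), $FW\Psi=\sum_eH_eF_e$, where
$$F_e=\frac F{t+d_e},\qquad H_e=w_e+\frac{t+d_e}N\sum_r\gamma_rS_{n-r}\succeq0.$$
The rational function $F/F_*$ tends to $1$ at infinity and has derivative $F\Psi/F_*=O(t^{-2})$. Hence, uniformly for complex $t$ near $0$,
$$F_*(t)-F(t)=\int_0^\infty\sum_eH_e(t+u)A_{e,u}(t)\,du,\qquad A_{e,u}(t)=\frac{F_*(t)F_e(t+u)}{F_*(t+u)W(t+u)}.$$
It suffices to show that, for $u>0$, the coefficients of $A_{e,u}$ up to degree $\max(n-3,0)$ are positive. The inequality is then strict as soon as some $w_e>0$.

The constant term is positive, which settles $n\le3$. For $n=4$ the $\delta_l$ are $2,4,2$, and $d_f\le4$ gives
$$\frac{A_{e,u}'(0)}{A_{e,u}(0)}\ge\sum_{f\ne e}\frac1{d_f+u}-\sum_l\frac1{\delta_l+u}\ge\frac4{4+u}-\frac2{2+u}>0.$$

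Let $n\ge5$. We apply Lemma 3 to $A_{e,u}(\delta_1t)/A_{e,u}(0)$ with $Q=n-3$. Put $v=u/\delta_1$ and $\xi_l=\delta_l/\delta_1\ge1$. Then
$$M_k=\sum_{f\ne e}\psi_k(d_f/\delta_1+v)+\sum_{l=1}^{n-1}\Big[\frac n2\psi_k(\xi_l)-\Big(\frac n2+1\Big)\psi_k(\xi_l+v)\Big].$$
Let $h_k\le\psi_k$ be completely monotonic on $(0,\infty)$. Universal optimality and $\psi_k\le1$ give
$$M_k+1\ge\sum_{l=1}^{n-1}\Big[\Big(\frac n2-1\Big)\psi_k(\xi_l)-\frac n2(\psi_k-h_k)(\xi_l+v)\Big]. \tag{7}$$
We choose $h_k$ so that the right side exceeds $n-3$.

We have $\xi_1=\xi_{n-1}=1$. All other $\xi_l$ are at least $4\cos^2(\pi/n)$, which exceeds $2.618$ for $n=5$ and is at least $3$ for $n\ge6$. The sum
$$\Sigma:=\sum_{l=2}^{n-2}\frac1{\xi_l}=\frac{n^2-1}3\sin^2\frac\pi n-2$$
increases with $n$. It exceeds $0.76$ for $n=5$ and $0.9$ for $n\ge6$.

*The case $k=1$.* Take $h_1(x)=(1-e^{-x})/x=\int_0^1e^{-sx}ds$. For $x\ge1$ the difference $\psi_1-h_1=e^{-x}/x$ is decreasing. So (7) gives
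$$M_1+1\ge\sum_l\frac1{\xi_l}\Big(\frac n2(1-e^{-\xi_l})-1\Big)\ge0.632n-2+(0.463n-1)\Sigma.$$
This exceeds $2.15$ for $n=5$, and it exceeds $1.04n-2.9$ for $n\ge6$.

*The case $k\ge2$.* Take $h_k(x)=k/(k+x)$. For $x\ge1$ put $s=k/x$. Since $(1-1/x)^k\le1/(1+s)$, we have $h_k\le\psi_k$. If $s\le2$, Bernoulli's inequality gives $\psi_k\le1-(1-s/2)^2$, so
$$\frac{h_k}{\psi_k}\ge\frac1{(1+s)(1-s/4)}\ge0.64. \tag{8}$$
If $s\ge2$, the ratio is at least $2/3$. Thus the $l$-th term of (7) is at least $(0.32n-1)\psi_2(\xi_l)$.

For $n\ge6$, use $\psi_2(x)\ge5/(3x)$ for $x\ge3$ to obtain
$$M_k+1\ge(0.32n-1)\big(2+\tfrac53\Sigma\big)\ge1.12n-3.5>n-3.$$
For $n=5$ only $k=2$ is needed. When $l=2,3$ we have $s<0.764$, so the constant in (8) improves to $0.7$, and $\psi_2(\xi_l)>0.618$. Hence $M_2+1\ge2(0.6+0.75\cdot0.618)>2$. ∎

## 4. The remaining degrees

Throughout Sections 4 and 5, $n\ge4$ and $2\le m\le N-n+2$. Put
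$$q=N-m,\qquad j=m-1,\qquad L=n^2-j,\qquad K=n^2-2m-3=L-j-5.$$
Then $q\ge n-2$ and $K\ge3n-7$. For $0\le s\le1$ let
$$C^{(s)}(a)=(1-a)^{-K}\,\Pi_*(a)^{1-s}\,\Pi(a)^s.$$
Since $\Pi_*-\Pi=\int_0^1\Pi_*^{1-s}\Pi^sE\,ds$, formula (4) gives
$$\sigma_m^*-\sigma_m=\int_0^1[a^m]\Big((1+a)\,C^{(s)}(a)\,\frac{E(a)}{(1-a)^4}\Big)ds. \tag{9}$$

In view of Lemma 2 and $E(0)=0$, we want the coefficients of $C^{(s)}$ to be positive up to degree $m-1$. This fails for some configurations. We will prove it under the hypothesis
$$\sigma_m>0,\qquad \sigma_m/\sigma_{m-1}\ge\sigma_m^*/\sigma_{m-1}^*, \tag{H}$$
which is enough for an induction on $m$.

### 4.1. A positivity lemma

**Lemma 5.** Let $K>0$ and $0<\rho<1$, let $I\ge0$ be an integer, and let $(c_k)_{k\ge1}$ be bounded and nonnegative. Put
$$g(x)=\sum_{k\ge1}c_kx^{k-1},\qquad g_0=\sum_{k<1+1/(1-\rho)}c_k\rho^{k-1},\qquad Z=\frac1\rho-1.$$
Suppose that
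$$\frac K{K+I}\,g(\rho)+IZ\le K-1,\qquad g_0\le(K+I)Z. \tag{10}$$
Then the coefficients $C_0,\dots,C_{I+1}$ of $(1-a)^{-K}\exp(-\sum_kc_ka^k/k)$ are positive.

*Proof.* For $0\le i\le I$ put $s_i=(K+I)/(K+i)$ and $\rho_i=\rho\,s_i^{-(1-\rho)}$. The $\rho_i$ increase with $i$. If $k\ge1+1/(1-\rho)$, then $s_i\rho_i^{k-1}\le\rho^{k-1}$. Hence $s_ig(\rho_i)\le g(\rho)+(s_i-1)g_0$. Bernoulli's inequality gives $1/\rho_i-1\le s_iZ$. Since $(s_i-1)(K+i)=I-i$, we obtain from (10)
$$\frac K{K+i}\,g(\rho_i)+i\Big(\frac1{\rho_i}-1\Big)\le\frac K{K+I}\,g(\rho)+IZ\le K-1. \tag{11}$$

Put $B_i=C_0+\dots+C_i$ and $U_i=B_i/(K+i)$. Logarithmic differentiation gives
$$iC_i=KB_{i-1}-\sum_{k=1}^ic_kC_{i-k}.$$
We prove by induction that $0<C_i\le KU_i$ for $0\le i\le I+1$, and that $U_{i-1}\le\rho_iU_i$ for $1\le i\le I$. At the start, $C_0=1=KU_0$.

At step $i$, the induction hypothesis gives
$$0\le\sum_kc_kC_{i-k}\le KU_{i-1}\,g(\rho_{i-1}).$$
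The left inequality yields $iC_i\le KB_{i-1}$, which is equivalent to $C_i\le KU_i$. The right inequality and (11) yield
$$iC_i\ge KU_{i-1}\big(K+i-1-g(\rho_{i-1})\big)>0.$$
If $i\le I$, add $iB_{i-1}$ and divide by $K+i$. By (11),
$$iU_i\ge\Big(K+i-1-\frac K{K+i}\,g(\rho_i)\Big)U_{i-1}\ge\frac i{\rho_i}U_{i-1}.$$
This completes the induction. ∎

### 4.2. Consequences of (H)

The next lemma is in the spirit of Darroch's mode theorem [4] and the ratio bounds in [7].

**Lemma 6.** Let $x_1,\dots,x_M>0$ have elementary symmetric functions $e_0,e_1,\dots$. Let $1\le k<M$, and let $u>0$ satisfy $\sum_ix_i/(u+x_i)=k$. Then
$$\frac{e_{k+1}}{e_k}\le\frac k{k+1}\,u,\qquad\frac{e_k}{e_{k-1}}\ge\frac{M-k+1}{M-k}\,u.$$

*Proof.* Let a superscript $(i)$ mean that $x_i$ is omitted. Put $u_i=e_k^{(i)}/e_{k-1}^{(i)}$ and
$$\pi_i=\frac{x_ie_{k-1}^{(i)}}{e_k}=\frac{x_i}{u_i+x_i}.$$
Then $\sum_i\pi_i=k$. By Newton's inequalities, $e_k/e_{k-1}$ is nondecreasing in each variable. So $x_i\le x_{i'}$ implies $u_i\ge u_{i'}$.

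The numbers $\pi_i-x_i/(u+x_i)$ therefore have sum zero and, in order of increasing $x_i$, are first nonpositive and then nonnegative. Thus, for every increasing $f$,
$$\sum_if(x_i)\pi_i\ge\sum_if(x_i)\frac{x_i}{u+x_i}.$$
Taking $f(x)=x$ gives $(k+1)e_{k+1}/e_k=\sum_ix_i(1-\pi_i)\le ku$. Taking $f(x)=-1/x$ gives $(M-k+1)e_{k-1}/e_k=\sum_i\pi_i/x_i\le(M-k)/u$. ∎

Define the nonincreasing function
$$\nu(t)=\sum_e\frac{d_e}{t+d_e}=\frac{n^2a-(1-a)\Gamma(a)}{1+a}. \tag{12}$$
The second expression follows by differentiating the first identity in (3). Note that $t\Psi=\nu_*-\nu$. Put
$$t_*=\frac m{m-1}\cdot\frac{\sigma_m^*}{\sigma_{m-1}^*},\qquad\eta=\nu_*(t_*)-j,\qquad\alpha=\frac jL.$$
These numbers depend only on $n$ and $m$, and $\eta\ge0$ by Lemma 6.

Under (H), at least $m$ of the $d_e$ are positive, so $\nu(t_1)=j$ for some $t_1>0$. Lemma 6, applied to the positive $d_e$, gives $t_1\ge t_*$. Also (12) gives $\nu(t(\alpha))\le n^2\alpha/(1+\alpha)=j$. Hence
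$$t_1\Psi(t_1)=\nu_*(t_1)-j\le\eta,\qquad t_1\le t(\alpha). \tag{13}$$

**Lemma 7.** We have $\eta\le\zeta m/n^2$, where
$$\zeta=\zeta(n,m):=\frac{q+1}q\Big(1-\frac{n^2-m}{nN}\sum_{i=0}^{n-3}\Big(\frac mN\Big)^i\Big)\le\frac{n-3}{n-2}.$$

*Proof.* Define $t_0$ by $\nu_*(t_0)=m$. The numbers $\beta_e=t_0/(t_0+d_e^*)$ have mean $\bar\beta=q/N$. By Lemma 6, $t_*\ge(1+\kappa)t_0$, where
$$1+\kappa=\frac{(q+1)m}{q(m-1)},\qquad\kappa=\frac N{q(m-1)}.$$
The function $f(\beta)=(1+\kappa)\beta/(1+\kappa\beta)$ satisfies $Nf(\bar\beta)=q+1$ and $\sum_ef(\beta_e)=N-\nu_*((1+\kappa)t_0)$. Subtracting its tangent at $\bar\beta$, we get
$$\eta\le\sum_e\big(f(\bar\beta)-f(\beta_e)\big)=\sum_e\frac{\kappa(1+\kappa)(\beta_e-\bar\beta)^2}{(1+\kappa\bar\beta)^2(1+\kappa\beta_e)}\le\frac{(q+1)N}{q^2m}\sum_e(\beta_e-\bar\beta)^2.$$
With $V=\sum_e\beta_e(1-\beta_e)=-t_0\nu_*'(t_0)$, this reads
$$\eta\le\frac{q+1}q\Big(1-\frac{NV}{qm}\Big). \tag{14}$$

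Write $a=e^{-y}$ and $\tau=\tanh(y/2)$. Then $t\frac d{dt}=\tau\frac d{dy}$ and $W=\sinh^2(ny/2)/\sinh^2(y/2)$. Therefore
$$N-\nu_*+\frac n2=\frac{n^2}2\,\tau\coth\frac{ny}2.$$
Evaluating this identity and its derivative at $t_0$ gives
$$\tau\le1-\frac{2m}{n^2},\qquad V=\frac{1-\tau^2}2\Big(q+\frac n2\Big(1-\frac{n^2}{W(t_0)}\Big)\Big).$$
Put $x=m/N$. By the AM–GM inequality, $n^2/W(t_0)=\prod_l\delta_l/(t_0+\delta_l)\le x^{n-1}$. Since $q=N(1-x)$,
$$\frac{NV}{qm}\ge\frac{n^2-m}{n^3}\Big(n-1+\sum_{i=0}^{n-2}x^i\Big)=\Big(1-\frac m{n^2}\Big)\Big(1+\frac xn\sum_{i=0}^{n-3}x^i\Big).$$
Substitution in (14) gives $\eta\le\zeta m/n^2$.

Finally, $(n^2-m)(1+x)\ge n^2$ and $q\ge n-2$. Hence $\zeta\le\frac{n-1}{n-2}(1-\frac nN)=\frac{n-3}{n-2}$. ∎

### 4.3. A sufficient condition

For a real parameter $b$ with $7\le b<L-j$, put
$$\rho=\frac j{L-b},\qquad\vartheta=\frac\rho\alpha=\frac L{L-b},\qquad T=1+(b-7)\rho,$$
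$$X=\frac K{L-6}\cdot\frac{n^2\eta}{L-j}\,\vartheta^{n-1},\qquad Y=\frac K{L-6}\cdot\frac{n^2\rho^n}{1-\rho^n}.$$
Call $b$ *admissible* for $(n,m)$ if the following three conditions hold.

- **(a)** $n\rho^{n-2}-(n-1)\rho^n\le1$.
- **(b)** $X+Y\le T$.
- **(c)** At least one of the following holds:
  - **(c1)** $T\le K(1-\rho)$;
  - **(c2)** $2X\le K(1-\rho)$, and every positive integer $r<1+1/(1-\rho)$ satisfies $r\le n-2$ and $\chi_{n-r}(\rho)\le\frac12$.

These conditions do not involve the configuration.

**Proposition 8.** Suppose that an admissible $b$ exists and that (H) holds. Then, for all $s\in[0,1]$, the coefficients of $C^{(s)}$ up to degree $m-1$ are positive.

*Proof.* **Step 1: $t(\rho)<t_1$.** We claim that $(1-\rho)\Gamma_*(\rho)\le(b-4)\rho$. If $\rho\ge1/3$, use $1-\rho\le K/(L-6)$ to get
$$(1-\rho)\Gamma_*(\rho)\le Y\le T\le(b-4)\rho.$$
If $\rho<1/3$, then $(1-\rho)\Gamma_*(\rho)\le n^2\rho^n\le\rho$. This proves the claim. By (12) and Lemma 7,
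$$\nu_*(t(\rho))-j=\frac{b\rho-(1-\rho)\Gamma_*(\rho)}{1+\rho}>2\rho>\frac m{n^2}\ge\eta.$$
Comparison with (13) gives $t(\rho)<t_1$.

**Step 2: a bound for $\Delta(\rho)$.** Both $tW\Psi$ and $W$ are nondecreasing in $t$. So (3), (13) and Step 1 give
$$\Delta(\rho)\le\eta\,\frac{1+\rho}{1-\rho}\cdot\frac{W(t(\alpha))}{W(t(\rho))}=\eta\,\vartheta^{n-1}\frac{(1-\alpha^n)^2}{(1-\alpha)^2}\cdot\frac{1-\rho^2}{(1-\rho^n)^2}.$$
On $[0,1]$, the function $nx^{n-2}-(n-1)x^n$ first increases and then strictly decreases to the value $1$. By (a), it is therefore at most $1$ on all of $[0,\rho]$. Equivalently, $(1-x^2)/(1-x^n)^2$ is nonincreasing there. We may thus replace $\rho$ by $\alpha$ in the last factor, obtaining
$$0\le\Delta(\rho)\le\eta\,\vartheta^{n-1}\frac{1+\alpha}{1-\alpha}=\frac{L-6}K\,X. \tag{15}$$

**Step 3: positivity.** Apply Lemma 5 with $c_k=(1-s)\gamma_k^*+s\gamma_k$ and $I=m-2$, so that $K+I=L-6$. By (15) and (b),
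$$\frac K{K+I}\,\rho\,g(\rho)\le Y+X\le T=\rho(K-1-IZ).$$
This is the first condition in (10). Under (c1), the same bound gives $g_0\le g(\rho)\le(K+I)Z$. Under (c2), we have $\gamma_r^*=0$ for all indices occurring in $g_0$, so (6) and (15) give
$$\rho g_0\le2\Delta(\rho)\le(K+I)(1-\rho).$$
In either case the second condition in (10) holds. ∎

## 5. Admissible parameters exist

**Proposition 9.** For every $n\ge4$ and $2\le m\le N-n+2$ there is an admissible $b$.

*Proof.* **Reduction to endpoints.** Fix $n$, an interval of values of $m$ on which $\zeta\le\zeta_0$, and a parameter $b$ with $2b-8\le n^2$. By Lemma 7 and $K/(L-j)\le(L-5)/L$,
$$X\le X_0:=\zeta_0\,\frac{L-5}{L-6}\cdot\frac m{L-b}\,\vartheta^{n-2}.$$
As $m$ increases, $\rho$, $\vartheta$, $T$ and $X_0$ are nondecreasing, while $K(1-\rho)$ decreases. The quotients
$$\frac{X_0}T=\zeta_0\,\frac{L-5}{L-6}\,\vartheta^{n-2}\,\frac{j+1}{n^2-b+(b-8)j},\qquad\frac YT=\frac\rho T\cdot\frac{n^2}{1-\rho^n}\cdot\frac{Kj^{n-1}}{(L-6)(L-b)^{n-1}}$$
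also increase. For the second one, note that $Kj^{n-1}$ increases because $(n-1)K\ge(n-1)(n-2)\ge2j$.

Condition (a) and the requirements on $r$ in (c2) persist when $\rho$ decreases. It is therefore enough to check (a)–(c), with $X_0$ in place of $X$, at the largest $m$ of the interval.

**The case $n\ge12$.** Take $b=(n+12)/2$, $\zeta_0=\frac{n-3}{n-2}$ and $m=N-n+2$. Then
$$j=\frac{(n-1)(n-2)}2,\qquad L=\frac{n^2+3n-2}2,\qquad K=3n-7,\qquad\rho=\frac{n^2-3n+2}{n^2+2n-14}\ge\frac57.$$
With $y=-\log\rho$, we have
$$ny\ge2n\,\frac{1-\rho}{1+\rho}=\frac{2n(5n-16)}{2n^2-n-12}\ge4.$$
Also $Z=1/\rho-1=\frac{5n-16}{(n-1)(n-2)}$ satisfies $Z\le0.4$ and $nZ\le5$.

*Condition (a).* Its left side is $\rho^n(1+nZ(2+Z))\le13e^{-4}<1$.

*Condition (b).* We have
$$\vartheta^{n-2}\le\exp\frac{(n-2)(n+12)}{n^2+2n-14}\le\exp\frac{240}{154}<4.76.$$
Since $\zeta_0\frac{L-5}{L-6}\le1$ and $m/j\le56/55$, this gives $X_0\le5\rho$. Next, $Kn^2/(L-6)\le6n-20$, so
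$$Y\le\frac{6n-20}{e^4-1}\le1+\frac{n-12}8.$$
As $T=1+5\rho+\frac{n-12}2\rho$, condition (b) follows.

*Condition (c2).* We have $KZ=\frac{3n-7}{n-1}\cdot\frac{5n-16}{n-2}\ge11.6$, so $2X_0\le10\rho\le K(1-\rho)$. Moreover,
$$\frac1{1-\rho}=\frac{n^2+2n-14}{5n-16}\le0.3n.$$
For the relevant $r$, the integer $J=n-r$ thus satisfies $J\ge0.6n>2$ and $Jy\ge2.4$. Since $y\le\log1.4$, we have $\sinh y\le1.02y$. Hence
$$\chi_J(\rho)=e^{-2Jy}+2Je^{-Jy}\sinh y\le e^{-4.8}+2.04\cdot2.4\,e^{-2.4}<0.46.$$

**The case $4\le n\le11$.** The table covers all pairs $(n,m)$ except $(4,4)$ and $(5,7)$. Each row is evaluated at its largest $m$. The columns $X_0$ and $Y$ are rounded up, and the last two columns are rounded down.

| $n$ | $m$ | $\zeta_0$ | $b$ | $\rho$ | $X_0$ | $Y$ | $T$ | $K(1-\rho)$ |
|---|---|---|---|---|---|---|---|---|
| 4 | 2–3 | 0.28 | 7 | 2/7 | 0.54 | 0.10 | 1.00 | 5.0 |
| 5 | 2–5 | 2/3 | 8 | 4/13 | 1.16 | 0.06 | 1.30 | 8.3 |
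| 5 | 6 | 0.32 | 8 | 5/12 | 0.80 | 0.23 | 1.41 | 5.8 |
| 6 | 2–8 | 3/4 | 9 | 7/20 | 1.39 | 0.05 | 1.70 | 11.0 |
| 6 | 9–10 | 0.41 | 9 | 1/2 | 1.21 | 0.36 | 2.00 | 6.5 |
| 6 | 11 | 0.33 | 9 | 10/17 | 1.23 | 0.86 | 2.17 | 4.5 |
| 7 | 2–13 | 4/5 | 9 | 3/7 | 1.55 | 0.09 | 1.85 | 11.4 |
| 7 | 14–16 | 0.44 | 9 | 3/5 | 1.36 | 0.71 | 2.20 | 5.6 |
| 8 | 2–20 | 5/6 | 10 | 19/35 | 2.21 | 0.27 | 2.62 | 9.6 |
| 8 | 21–22 | 0.43 | 10 | 7/11 | 1.45 | 0.82 | 2.90 | 6.1 |
| 9 | 2–28 | 6/7 | 11 | 27/43 | 2.81 | 0.58 | 3.51 | 8.1 |
| 9 | 29 | 0.41 | 11 | 2/3 | 1.48 | 0.93 | 3.66 | 6.6 |
| 10 | 2–37 | 7/8 | 11 | 36/53 | 2.81 | 0.85 | 3.71 | 7.3 |
| 11 | 2–46 | 8/9 | 12 | 45/64 | 3.05 | 0.96 | 4.51 | 7.7 |

Each $\zeta_0$ written as a fraction is the general bound $(n-3)/(n-2)$. The decimal values come from the formula for $\zeta$ in Lemma 7, which gives these upper bounds:

- $n=4$, $m=2,3$: $0.278,\ 0.250$.
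- $n=5$, $m=6$: $0.319$.
- $n=6$, $m=9,10,11$: $0.406,\ 0.366,\ 0.325$.
- $n=7$, $m=14,15,16$: $0.435,\ 0.398,\ 0.360$.
- $n=8$, $m=21,22$: $0.422,\ 0.387$.
- $n=9$, $m=29$: $0.408$.

In every row $n\rho^{n-2}\le1$, which gives (a). The last four columns give (b) and (c1).

**The two remaining pairs.** Here we compute $\eta$ from its definition.

For $(n,m)=(4,4)$ we have $F_*=(t+2)^4(t+4)^2$, $\sigma_3^*=352$ and $\sigma_4^*=656$. So $t_*=82/33$ and
$$\eta=\frac{264}{148}+\frac{264}{214}-3<0.0175.$$
With $b=7$ we get $\rho=1/2$, $X<0.21$, $Y<0.77$, $T=1$ and $K(1-\rho)=5/2$.

For $(n,m)=(5,7)$ we have $F_*=(t^2+5t+5)^5$, $\sigma_6^*=35625$ and $\sigma_7^*=43750$. So $t_*=245/171$ and
$$\eta=\frac{25(t_*+2)}{t_*^2+5t_*+5}-6<0.037.$$
With $b=8$ we get $\rho=6/11$, $X<0.40$, $Y<0.79$, $T=17/11$ and $K(1-\rho)=40/11$.

In both cases $n\rho^{n-2}\le1$, and (b) and (c1) hold. ∎

## 6. Proof of the theorem

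The formula for $\sigma_m^*$ is (4).

**Sufficiency of the equality condition.** Suppose that the points lie on the circle and that their first $\lfloor n/2\rfloor$ power sums vanish. By Newton's identities, so do their first $\lfloor n/2\rfloor$ elementary symmetric functions. On the circle $|e_k|=|e_{n-k}|$, so the points form a regular $n$-gon. If instead $m<\lfloor n/2\rfloor$ and the first $m$ power sums vanish, then $\Pi=\Pi_*+O(a^{m+1})$, and (4) gives $\sigma_m=\sigma_m^*$.

**The inequality and necessity on the circle.** For $m=1$, use $\sigma_1=n^2-\gamma_1$. For $(n,m)=(3,2)$, use $\sigma_2\le\sigma_1^2/3\le27=\sigma_2^*$, where equality forces $\gamma_1=0$. Proposition 4 covers $m\ge N-\max(n-3,0)$.

There remain $n\ge4$ and $2\le m\le N-n+2$, which we treat by induction on $m$. Suppose that $\sigma_m\ge\sigma_m^*$. By induction $0<\sigma_{m-1}\le\sigma_{m-1}^*$, so (H) holds. By Propositions 8 and 9, the coefficients of $(1+a)C^{(s)}$ up to degree $m-1$ are positive.

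Now (9) and Lemma 2 give $\sigma_m\le\sigma_m^*$, so equality holds. By (9) again, the coefficients of $E/(1-a)^4$ vanish up to degree $m$. Hence $\gamma_k=\gamma_k^*$ for $k\le m$, which gives the stated equality condition.

**Points in the disc.** We have $\sigma_m(z)=\sum_G|P_G(z)|^2$, where $G$ runs over the sets of $m$ pairs and $P_G=\prod_{\{i<k\}\in G}(z_i-z_k)$. Take a maximizer on the closed polydisc, and suppose that $|z_1|<1$.

With the other points fixed, $\sigma_m$ is subharmonic in $z_1$ and has an interior maximum, so it is constant. Its Laplacian is $4\sum_G|\partial P_G/\partial z_1|^2$, so every $P_G$ is constant in $z_1$. The maximum is positive, so some $P_G$ is a nonzero constant. No pair in this $G$ contains the index $1$. Replacing one of its pairs by $\{1,2\}$ gives a nonconstant $P_{G'}$, a contradiction.

By symmetry, every maximizer has all its points on the unit circle, where the theorem has been proved. ∎
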